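\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\x}{\operatorname{x}}
\newcommand{\netg}{\operatorname{net\,g}}
\newcommand{\netx}{\operatorname{net\,x}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{The tunnel number of knots with free tangle decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

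\begin{abstract}
Let $K\subset S^3$ be the union of two free $n$-string tangles, one of which is $n/k$-free. Morimoto proved that the tunnel number satisfies $t(K)\leq n+k-1$ and asked whether equality can hold. We show that it can, with $K$ hyperbolic, for all $n\geq 2$ and $1\leq k\leq n$. For these knots $K$ and an arbitrary knot $J$, we show that $t(K\# J)=t(K)$ exactly when the bridge number of $J$ is at most $k+1$, and that $t(K\# J)\leq t(K)+1$ exactly when the genus 1 bridge number of $J$ is at most $k+1$. It follows that Morimoto's conjecture on superadditivity fails for hyperbolic knots of tunnel numbers two and one, the smallest values possible.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1954, Schubert \cite{Schubert} determined the bridge number of a connected sum from the bridge numbers of its factors. The tunnel number $t$ has turned out to be far less predictable. The inequality $t(K\# J)\leq t(K)+t(J)+1$ is elementary. In the 1990s it was discovered that equality can occur \cite{MR,MSY}, and also that tunnel number can \defn{degenerate}, meaning that $t(K\# J)<t(K)+t(J)$ \cite{Kobayashi,Mo95}.

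The first examples of degeneration came from free tangles. An $n$-string tangle in a 3-ball is \defn{free} if its exterior is a handlebody. It is \defn{$n/k$-free} if, in addition, $k$ is the least number of strings in whose exterior the remaining strings are simultaneously $\partial$-parallel. Morimoto \cite[Section 2]{Mo07} showed:

\begin{theorem*}[Morimoto]
If a knot $K\subset S^3$ is the union of two free $n$-string tangles, one of which is $n/k$-free, then $t(K)\leq n+k-1$.
\end{theorem*}

He gave the same upper bound for $t(K\# J)$ when $J$ has bridge number at most $k+1$ \cite[Theorem 3.4]{Mo07}. A knot attaining his bound would therefore absorb such a summand at no cost. Is the bound attained? Morimoto posed this question as \cite[Problem 2.5]{Mo07}. His paper records a positive answer for $k=0$ and for $(n,k)=(2,1)$, and Nogueira \cite{Nogueira} settled the case $(2,2)$. As far as we know, the problem has otherwise remained open. (See \cite{Schirmer-examples} for related examples among links.)

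We answer the question for all $k\geq 1$, and we determine exactly which summands our examples absorb. Write $\br_g$ for Doll's genus $g$ bridge number \cite{Doll}, so that $\br_0$ is the classical bridge number.

\begin{theorem}[Main Theorem]\label{main}
Suppose that $n\geq 2$, $1\leq k\leq n$, and $\ell\geq 1$. Then there is a hyperbolic knot $K\subset S^3$ which is the union of two free $n$-string tangles, one of them $n/k$-free, such that the following hold:
\begin{enumerate}
\item $t(K)=n+k-1$.
\item $\br_{t(K)}(K)>\ell$.
\item For every knot $J\subset S^3$,
\begin{align*}
t(K\# J)=t(K) \quad&\Longleftrightarrow\quad \br_0(J)\leq k+1,\\
t(K\# J)\leq t(K)+1 \quad&\Longleftrightarrow\quad \br_1(J)\leq k+1.
\end{align*}
\end{enumerate}
\end{theorem}

Letting $\ell$ grow produces infinitely many such knots for each $(n,k)$.

\subsection{Comparisons and Consequences}

When $J$ has tunnel number one, the Main Theorem computes $t(K\# J)$ in all cases.

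\begin{corollary}\label{t1}
Suppose that $K$ is as in the Main Theorem and that $t(J)=1$. Then
\[
t(K\# J)=\begin{cases}
t(K) & \text{if } \br_0(J)\leq k+1,\\
t(K)+1 & \text{if } \br_1(J)\leq k+1<\br_0(J),\\
t(K)+2 & \text{if } k+1<\br_1(J).
\end{cases}
\]
\end{corollary}
\begin{proof}
Combine Conclusion (3) with the inequalities $t(K)\leq t(K\# J)\leq t(K)+2$. The first of these holds for all knots by a theorem of Schirmer \cite{Schirmer}. For our $K$, it is also proved in Section \ref{concluding}.
\end{proof}

A knot $L$ is \defn{meridionally primitive} if $\br_{t(L)}(L)\leq 1$. If either $K$ or $J$ has this property, then $t(K\# J)\leq t(K)+t(J)$. Morimoto conjectured the converse \cite{Mo00}, having proved it when both knots have tunnel number one \cite{Mo93}. Kobayashi and Rieck \cite{KR} found counterexamples with composite factors. The conjecture for prime factors \cite[Conjecture 7.14]{Moriah} was then disproved by Li and Qiu \cite{LQ}. We can show that it fails in the very first case beyond \cite{Mo93}.

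\begin{corollary}\label{smallest}
For every $m\geq 2$, there are hyperbolic knots $K$ and $J$, neither meridionally primitive, with $t(K)=m$, $t(J)=1$, and $t(K\# J)=m+1$.
\end{corollary}
\begin{proof}
Apply the Main Theorem with $n=m$ and $k=\ell=1$. Let $J$ be a hyperbolic knot with $t(J)=1$ and $\br_1(J)=2$; see \cite{MSY,VR}. Since $\br_0(J)\geq\br_1(J)+1=3$, the middle case of Corollary \ref{t1} applies.
\end{proof}

Nor can the conjecture be repaired by allowing some fixed number of bridges in place of one.

\begin{corollary}
For all $\ell\geq 1$ and $m\geq 2$, there are hyperbolic knots $K$ and $J$ with $\br_{t(K)}(K)>\ell$ and $\br_{t(J)}(J)>\ell$ such that $t(K\# J)=t(K)+t(J)-m$.
\end{corollary}
\begin{proof}
Obtain $J$ from the Main Theorem with $n=m$ and $k=1$. Then obtain $K$ from it with $n=k=\br_0(J)$.
\end{proof}

\begin{remark}
The closest earlier work is that of Li and Qiu \cite{LQ}. For each $r\geq 3$, they construct a prime knot $K$, not meridionally primitive, such that $t(K\# J)\leq t(K)$ whenever $\br_0(J)\leq r$. The idea of gluing together two tangles made from the high distance knots of \cite{MMS} appears in their paper. Their tangle exteriors have incompressible boundary, so their tangles are not free and do not address Morimoto's problem. They also bound $t(K\# J)$ only from above. The forward implications in Conclusion (3) are the matching lower bounds for our examples.
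\end{remark}

\subsection{Overview of the methods}

Each of our tangles is built from a Heegaard surface $H$ of $S^3$, in such a way that the meridians of certain strings are far, in the curve complex of $H$, from the discs on the other side. For one tangle $H$ has genus $n$, and for the other it has genus $k$.

Large distance forces any sweepout by surfaces of small complexity to separate, at some moment, the homology of one copy of $H$ from that of a parallel copy. This is the spanning argument of Johnson \cite{Johnson} and Johnson--Tomova \cite{JT}, adapted to tangles. The two tangles may be spanned at different moments, but a calculation with linking numbers shows that their contributions to the genus still add. This gives Conclusions (1) and (2).

For Conclusion (3), we use the multiple bridge surfaces of Taylor and Tomova \cite{TT-Additive,TT-Satellite}. A Heegaard surface for the exterior of $K\# J$ can be thinned until it splits along summing spheres. We bound from below both the genus and the extent that must be spent on $K$. What is left over can be amalgamated to a bridge surface for $J$.

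The paper is organized as follows.
\begin{enumerate}
\item Section \ref{notation} fixes notation and constructs $K$.
\item Section \ref{absorbing} proves the upper bounds.
\item Section \ref{annuli} studies discs and annuli in the tangles and shows that $K$ is atoroidal.
\item Section \ref{levels} shows that a surface of small complexity meets some copy of $H$ only in inessential curves, and classifies the c-incompressible surfaces of small complexity.
\item Section \ref{sweepouts} bounds the genus of a sweepout from below.
\item Section \ref{multiple} extends this bound to multiple bridge surfaces.
\item Section \ref{concluding} completes the proof, and Section \ref{generalizations} describes the limits of the method.
\end{enumerate}

\section{Notation and Definitions}\label{notation}

All knots lie in $S^3$. We write $\eta(\cdot)$ for an open regular neighborhood and $E(L)$ for the exterior of a knot $L$. The genus of a surface and the Heegaard genus of a 3-manifold are both denoted $g(\cdot)$. Thus $t(L)=g(E(L))-1$.

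Once a knot $L$ is fixed, surfaces are transverse to $L$ and isotopies preserve $L$. The points of $F\cap L$ are the \defn{punctures} of a surface $F$. Curves on $F$ are simple, closed, and disjoint from the punctures. A curve is \defn{inessential} if it bounds a disc in $F$ with at most one puncture, and is \defn{essential} otherwise. A \defn{c-disc} for $F$ is a disc with at most one puncture which meets $F$ exactly in its boundary, that boundary being essential in $F$. A surface with no c-disc is \defn{c-incompressible}. A sphere with at most two punctures is \defn{small}. The \defn{extent} of a closed connected surface is
\[
\x(F)=g(F)-1+|F\cap L|/2.
\]
For disconnected surfaces, $g$ and $\x$ are summed over components.

We often use the following \defn{parity} observation. If two discs have the same boundary and each has at most one puncture, then they have the same number of punctures.

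For a punctured surface $H$ with $3g(H)-3+|H\cap L|\geq 2$, let $d$ denote distance in the curve graph. The vertices of this graph are isotopy classes of essential curves, and disjoint curves are adjacent. By \cite[Lemma 2.1]{MM},
\begin{equation}\label{intersection}
d(c,c')\leq 2\,|c\cap c'|+1.
\end{equation}

\subsection{Bridge positions}

For $b\geq 1$, a \defn{$(g,b)$-position} of $L$ is a genus $g$ Heegaard surface for $S^3$ such that $L$ meets each handlebody in $b$ simultaneously $\partial$-parallel arcs. A $(g,0)$-position is a genus $g$ Heegaard surface for $E(L)$. In either case the surface is a \defn{bridge surface}, and $\br_g(L)$ is the least $b$ that occurs. A $(g,b)$-position gives rise to a $(g,b+1)$-position, to a $(g+1,b)$-position and, if $b\geq 1$, to a $(g+1,b-1)$-position. If $L_1$ and $L_2$ have $(g_i,b_i)$-positions with $b_i\geq 1$, then $L_1\# L_2$ has a $(g_1+g_2,\,b_1+b_2-1)$-position.

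\subsection{Tangles}

\begin{construction}\label{tangle}
Suppose that $n\geq 2$ and $1\leq\gamma\leq n$. Let $S^3=V\cup_H W$ be a Heegaard splitting of genus $\gamma$. Let $\alpha\subset W$ consist of $n-\gamma$ simultaneously $\partial$-parallel arcs, and regard $\partial\alpha$ as the punctures of $H$. Let $m_1,\dots,m_\gamma\subset H$ bound disjoint discs which cut $V$ into a ball.

Attach a collar to $W$, and then attach 2-handles along the $m_i$. The result is a 3-ball $B$. Let $\tau\subset B$ consist of the arcs $\alpha$, extended vertically through the collar, together with the cocores of the 2-handles. We call the former \defn{bridge strings}. Borrowing a term from \cite{TT-Additive}, we call the latter \defn{ghost strings}. We say that $(B,\tau)$ is an $n$-string tangle \defn{of type $\gamma$}.

Let $\mc{D}$ be the set of essential curves in $H$ that bound discs in $W\setminus\alpha$. The \defn{distance} of the tangle is $d(\tau)=\min_i d(m_i,\mc{D})$.
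\end{construction}

Put $H^\circ=H\setminus\eta(\alpha)$. The exterior of $\tau$ in the region between $H$ and $\partial B$ is a product $H^\circ\times I$. We use this product to identify $E=B\setminus\eta(\tau)$ with the genus $n$ handlebody $W\setminus\eta(\alpha)$. In particular, $\tau$ is $n/\gamma'$-free for some $\gamma'\leq\gamma$.

The surface $\partial E$ is the union of the planar surface $P=\partial B\setminus\eta(\tau)$ and $n$ \defn{meridional annuli}. Under our identification, $H^\circ$ is the union of $P$ and the annuli around the ghost strings, and the cores of those annuli are the $m_i$. The meridians of the $n$ strings form a basis of $H_1(E)$.

\begin{lemma}\label{existence}
For $n$ and $\gamma$ as above, there are $n$-string tangles of type $\gamma$ with arbitrarily large distance.
\end{lemma}
\begin{proof}
Fix $r$, and suppose first that $\gamma=n$. By \cite[Theorem 3.1]{MMS}, some knot in $S^3$ has an exterior with a genus $\gamma$ Heegaard splitting $V_0\cup_H W$ of distance greater than $r$. Here $W$ is the handlebody. Let $V$ be the union of $V_0$ and the neighborhood of the knot. There are $\gamma-1\geq 1$ discs in $V_0$ cutting $V$ into a solid torus. Adding one more disc, disjoint from these, gives curves $m_1,\dots,m_\gamma$ each at distance at least $r$ from $\mc{D}$.

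Now suppose that $\gamma<n$. Ichihara and Saito \cite{IS} show that for all $g,b\geq 1$, some knot in $S^3$ has a $(g,b)$-position of distance greater than $r$. That is, the sets of curves bounding unpunctured discs on the two sides are more than $r$ apart in the curve graph of the punctured surface. Take $(g,b)=(\gamma,n-\gamma)$. Let $\alpha$ be the part of the knot in $W$, and choose the discs in $V$ to miss the knot.
\end{proof}

\begin{assumption}\label{standing}
For the rest of the paper, fix $n,k,\ell$ as in the Main Theorem and put $N=n+k+\ell$. Let $(B_-,\tau_-)$ and $(B_+,\tau_+)$ be $n$-string tangles of types $\gamma_-=n$ and $\gamma_+=k$, each of distance at least $60N$. Glue $B_-$ to $B_+$ so that $K=\tau_-\cup\tau_+$ is a knot, and so that the ghost strings of $\tau_+$ are consecutive among the strings of $\tau_+$ as we travel along $K$.
\end{assumption}

Such a gluing exists because every matching of the endpoints is realized by a homeomorphism of spheres. Let $S=\partial B_\pm$, so that $E(K)=E_-\cup_P E_+$. When a statement applies to either tangle, we drop the subscript from $B,\tau,H,W,E,\mc{D}$, and $\gamma$.

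\section{Absorbing a Summand}\label{absorbing}

For $g=0$, the following bound is Morimoto's \cite[Theorem 3.4]{Mo07}. We include a proof for all $g$.

\begin{proposition}\label{upper}
If $J$ has a $(g,k+1)$-position, then $t(K\# J)\leq n+k-1+g$. In particular, $t(K)\leq n+k-1$.
\end{proposition}
\begin{proof}
The surface $P$ cuts $\partial E(K)$ into annuli lying alternately in $E_-$ and $E_+$. Call them negative and positive, respectively. In the same way, the bridge surface for $J$ cuts $E(J)$ into pieces $U_-$ and $U_+$, and cuts $\partial E(J)$ into $k+1$ negative and $k+1$ positive annuli. Each of $U_\pm$ is obtained from a collar of its $k+1$ annuli by attaching $g+k$ one-handles.

Let $Z_J\subset\partial E(J)$ be the union of all the annuli except for one positive annulus $A_0$. Let $Z_K\subset\partial E(K)$ be the union of the $k$ positive annuli around the ghost strings of $\tau_+$, the $k-1$ negative annuli between them, and a thin negative strip at each end. By Assumption \ref{standing}, $Z_K$ is an annulus. Both $Z_J$ and $Z_K$ are divided into $2k+1$ annuli with signs $-,+,\dots,+,-$. This pattern is symmetric. Hence, for either orientation of $J$, we may form $M=E(K\# J)$ by gluing $Z_K$ to $Z_J$ so that the signs match. Let $Y_\pm=E_\pm\cup U_\pm$.

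All the annuli of $U_-$ are glued to $\partial E_-$. Thus $Y_-$ is obtained from $E_-$ by attaching $g+k$ one-handles, and so it is a handlebody of genus $n+k+g$.

The manifold $Y_+$ is connected. It meets $\partial M$ in a union $A$ of disjoint annuli, namely $A_0$ and the annuli around the bridge strings of $\tau_+$. The bridge strings are $\partial$-parallel in $W_+$, so $E_+$ is obtained from a collar of their annuli by adding 0-handles and 1-handles. Also, $Y_+$ is obtained from $E_+$ and a collar of $A_0$ by attaching 1-handles away from $A$. Therefore $Y_+$ is obtained from a collar of $A$ by adding 0-handles and 1-handles.

Attach an external collar to $\partial M$. Its union with $Y_+$ is a compressionbody with positive boundary $\partial Y_-$. Hence $g(M)\leq n+k+g$. For the last statement, let $J$ be the unknot and let $g=0$.
\end{proof}

\section{Discs and Annuli}\label{annuli}

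In this section we use only that both tangles have distance at least 3.

\begin{lemma}\label{annulus}
Suppose that $Z$ is an incompressible annulus, properly embedded in $E$, with $\partial Z\subset H^\circ$. Then either $Z$ is $\partial$-parallel, or some component $c$ of $\partial Z$ is essential in $H$ and satisfies $d(c,\mc{D})\leq 1$.
\end{lemma}
\begin{proof}
Recall that in an irreducible 3-manifold, an incompressible annulus is $\partial$-parallel if it $\partial$-compresses to a disc whose boundary is trivial in the boundary of the manifold.

\textbf{Case 1:} Both components of $\partial Z$ are inessential in $H$.

Then both are meridians of bridge strings. They are homologous in $E$, so they are meridians of the same string and cobound an annulus $A\subset\partial E$. A bridge disc for that string gives a disc $D\subset E$ whose boundary crosses $A$ once. After circles of intersection are removed, $D\cap Z$ is a single spanning arc of $Z$. It cuts from $D$ a $\partial$-compressing disc meeting $\partial E$ in a spanning arc of $A$. So $Z$ is $\partial$-parallel.

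\textbf{Case 2:} Some component $c$ of $\partial Z$ is essential in $H$.

Choose a disc $D\subset E$ with $\partial D\in\mc{D}$ so as to minimize $|D\cap Z|$. If $D\cap Z=\varnothing$, we are done, so suppose not. Since $Z$ is incompressible, $D\cap Z$ contains no circle. If it contained an arc inessential in $Z$, we could surger $D$ along an outermost such arc. No meridian bounds a disc in $E$, so one of the two resulting discs would have boundary in $\mc{D}$, contradicting minimality.

Thus every arc spans $Z$. An arc outermost in $D$ gives a $\partial$-compression of $Z$ to a disc $D'$ with $\partial D'\subset H^\circ\setminus\partial Z$. If $\partial D'\in\mc{D}$, then $d(c,\mc{D})\leq 1$. Otherwise $\partial D'$ is trivial in $\partial E$, and $Z$ is $\partial$-parallel.
\end{proof}

\begin{lemma}\label{atoroidal}
The sphere $S$ is c-incompressible, and every incompressible torus in $E(K)$ is $\partial$-parallel. In particular, $K$ is not composite.
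\end{lemma}
\begin{proof}
A curve in $P$ that is essential in $H$ is disjoint from $m_1$, so its distance from $\mc{D}$ is at least 2. Hence $P$ is incompressible in $E_\pm$. By Lemma \ref{annulus}, every incompressible annulus in $E_\pm$ with boundary in $P$ is parallel to an annulus $A\subset\partial E_\pm$. As $P$ is connected and $\chi(P)<0$, either $A\subset P$ or $A$ is a neighborhood of a single meridional annulus.

A once-punctured c-disc for $S$ would give an incompressible annulus in $E_\pm$ joining an essential curve of $S$ to a meridian. The previous paragraph rules this out. So $S$ is c-incompressible.

Let $Q\subset E(K)$ be an incompressible torus, isotoped to meet $P$ minimally. A handlebody contains no incompressible torus, so $P$ cuts $Q$ into incompressible annuli. None of these is parallel into $P$, since an innermost such annulus could be pushed across $P$. Each is therefore parallel to a neighborhood of a meridional annulus. It follows that $Q$ is isotopic into a collar of $\partial E(K)$, and so is $\partial$-parallel. Finally, the exterior of a composite knot contains an essential torus.
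\end{proof}

\begin{lemma}\label{cdisc}
Suppose that $c$ is the boundary of a c-disc for $H$ in $(S^3,K)$. Then either $d(c,\mc{D})\leq 1$ or $c$ is isotopic to some $m_i$.
\end{lemma}
\begin{proof}
Let $D$ be the c-disc, and suppose first that $D\subset W$. If $D$ is unpunctured, then $c\in\mc{D}$. Otherwise $D$ gives an incompressible annulus in $E$ joining $c$ to a meridian of a bridge string. We may slide that meridian into $H^\circ$. The annulus is not $\partial$-parallel, since $c$ is essential in $H$. By Lemma \ref{annulus}, $d(c,\mc{D})\leq 1$.

Now suppose that $D$ lies outside $W$. Among all c-discs for $H$ on that side with boundary $c$, choose $D$ to minimize $|D\cap S|$. Suppose that $D\cap S\neq\varnothing$. By Lemma \ref{atoroidal}, a circle of $D\cap S$ innermost in $D$ is inessential in $S$. So some circle of $D\cap S$ bounds a disc $D'\subset S$ with at most one puncture and with interior disjoint from $D$. Replace the subdisc of $D$ bounded by $\partial D'$ with a copy of $D'$. By parity, the result is again a c-disc, and it contradicts minimality.

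Thus $D$ lies between $H$ and $S$. It gives a disc or an annulus in the product $H^\circ\times I$. Consequently $c$ is either trivial in $H^\circ$, parallel to a component of $\partial H^\circ$, or isotopic to some $m_i$. Only the last is possible, as $c$ is essential.
\end{proof}

\section{Level Surfaces}\label{levels}

Choose a product neighborhood $H\times[0,1]$ of $H$ in the interior of $B$, meeting $K$ in vertical arcs. Write $H_s=H\times\{s\}$, with $H_0$ inside $W$. We are free to move this product by an isotopy supported in the interior of $B$. Lemma \ref{cdisc} applies to every level $H_s$.

\begin{definition}
Let $F$ be a closed surface. An \defn{event} is a point of $F\cap(H\times[0,1])$ at which $F$ is tangent to a level or meets $K$. A level containing no event is \defn{regular}. We say that $F$ is in \defn{good position} if the following hold:
\begin{enumerate}
\item[(G1)] There are finitely many events, and at most two lie on any one level. Each tangency is a center, a saddle, or a birth-death point, and does not lie on $K$.
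\item[(G2)] $F$ is disjoint from some curve of $H_0$ belonging to $\mc{D}$, and from some curve of $H_1$ isotopic to $m_1$.
\end{enumerate}
\end{definition}

The next proposition is a variation on the distance bounds of \cite{Hartshorn,BS,Johnson}. We have not tried to optimize the constant.

\begin{proposition}\label{level}
Suppose that $F$ is a closed connected surface in good position, with $\x(F)<N$. Then there is a regular level $H_s$ such that every curve of $F\cap H_s$ is inessential in $H_s$.
\end{proposition}
\begin{proof}
Suppose not. For each regular level, let $\Lambda_s\neq\varnothing$ be the set of curves of $F\cap H_s$ that are essential in $H_s$, and let $\delta(s)=d(\Lambda_s,\mc{D})$. The curves of $\Lambda_s$ are disjoint, so
\begin{equation}\label{spread}
\delta(s)\leq d(c,\mc{D})\leq\delta(s)+1\qquad\text{for all }c\in\Lambda_s.
\end{equation}
By (G2), $\delta(s)\leq 1$ for $s$ near $0$, and $\delta(s)\geq 60N-1$ for $s$ near $1$.

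\textbf{Step 1:} The function $\delta$ jumps by at most 17.

It is constant between events. Suppose that $H_s$ contains an event, and choose disjoint small discs about the one or two events on $H_s$. After an isotopy, the multicurves $F\cap H_{s-\epsilon}$ and $F\cap H_{s+\epsilon}$ agree outside these discs. In a disc about a tangency, each multicurve consists of at most two arcs and possibly a trivial circle. In a disc about a puncture, each is a single arc. A curve of $\Lambda_{s-\epsilon}$ and a curve of $\Lambda_{s+\epsilon}$ can therefore be made disjoint outside the discs, and made to meet at most four times in each disc. By \eqref{intersection}, they are at distance at most 17.

It follows that for each $i=1,\dots,3N$, there is a regular level $s_i$ with
\[
18i-16\leq\delta(s_i)\leq 18i.
\]
These values of $\delta$ differ pairwise by at least 2. By \eqref{spread}, no curve of $\Lambda_{s_i}$ is isotopic to a curve of $\Lambda_{s_j}$ when $i\neq j$. Furthermore, each $c\in\Lambda_{s_i}$ satisfies $2\leq d(c,\mc{D})\leq 54N+1<d(\tau)$. By Lemma \ref{cdisc}, no such $c$ bounds a c-disc for $H_{s_i}$.

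\textbf{Step 2:} Removing inessential curves.

Call two curves \defn{parallel} if they cobound an unpunctured annulus. Since $g(F)+|F\cap K|/2\leq N$, the surface $F$ has the following property.
\begin{enumerate}
\item[($*$)] Among any $3N$ disjoint essential curves, two are parallel.
\end{enumerate}
We claim that ($*$) survives surgery along a disc $D$ with at most one puncture. Essential curves on the surgered surface can be isotoped off the two copies of $D$, and so may be viewed on the original surface. If one of them bounded a disc with at most one puncture there, then by parity it would still do so after the surgery. So they are essential on the original surface. Suppose that two of them cobound an unpunctured annulus there. The curve $\partial D$ is not a core of this annulus, since the two curves are essential after the surgery. If $\partial D$ is trivial in the annulus, then $D$ is unpunctured by parity. In all cases the two curves remain parallel, which proves the claim.

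Now surger $F$ repeatedly along innermost discs in the levels $H_{s_i}$ having at most one puncture. We obtain a possibly disconnected surface $F'$ which satisfies ($*$) and has $F'\cap H_{s_i}=\Lambda_{s_i}$ for every $i$.

\textbf{Step 3:} The contradiction.

Every curve of $\Lambda_{s_i}$ is essential in $F'$. Otherwise, one that is innermost in $F'$ would bound a c-disc for $H_{s_i}$. Choose one curve from each $\Lambda_{s_i}$. By ($*$), two of them cobound an unpunctured annulus $Z\subset F'$. The levels $H_{s_i}$ meet $Z$ only in cores, so they cut $Z$ into annuli. One of these annuli has its ends on different levels. It lies in the product between those levels and misses $K$. Its ends are therefore isotopic as curves in the punctured surface $H$, contrary to Step 1.
\end{proof}

\begin{proposition}\label{thin}
Suppose that $F$ is a closed connected c-incompressible surface, other than a small sphere, with $\x(F)<N$. Then $F$ is isotopic to $S$. If $F$ is disjoint from $S$, then $F$ is parallel to $S$.
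\end{proposition}
\begin{proof}
We use two standard facts about closed connected c-incompressible surfaces (cf.\ \cite[Section 3]{Waldhausen}). In a handlebody with $\partial$-parallel arcs, every such surface is a small sphere. In $S\times I$ with vertical arcs, every such surface is a small sphere or is isotopic to a level.

Suppose that $Y$ is a surface such that each component of $F\cap Y$ is a curve bounding a disc in $Y$ with at most one puncture. Let $D\subset Y$ be an innermost such disc. Since $F$ is c-incompressible, $\partial D$ bounds a disc $D'\subset F$ with at most one puncture. Since $K$ is not composite, $D\cup D'$ bounds a ball $\Theta$ which either misses $K$ or meets it in an unknotted arc. By the first fact, $\Theta$ contains neither $F$ nor $S$. We may therefore push $D'$ across $\Theta$ and just past $D$. Repeating this move makes $F$ disjoint from $Y$. The new surface lies in a small neighborhood of the old $F\cup Y$. If $F\cup Y$ misses $S$, then so does the whole isotopy.

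Move the products $H_\pm\times[0,1]$ so that $F$ is in good position with respect to both. Condition (G2) is achieved by shrinking the discs bounded by the two curves toward points not on $F$, and (G1) holds generically. Let $Y$ be the union of the two levels given by Proposition \ref{level}, and isotope $F$ off $Y$. By the first fact, $F$ now lies in the region $X$ between these two levels.

Next let $Y\subset X$ be the union of the once-punctured discs bounded by the curves $m_i$ of both tangles, and isotope $F$ off these. Cutting $X$ along them leaves a product neighborhood of $S$ in which $K$ is vertical. The second fact completes the proof.
\end{proof}

\section{Sweepouts}\label{sweepouts}

\begin{definition}
A \defn{sweepout} by a closed connected surface $\Sigma$ is a continuous map $h\colon S^3\to[-1,1]$ with the following properties. The set $h^{-1}(-1,1)$ is a smooth product $\Sigma\times(-1,1)$ on which $h$ is the projection, and $K$ is vertical in this product. We write $\Sigma_u=h^{-1}(u)$. The sweepout \defn{fills} $B$ if the part of $h^{-1}(\{-1,1\})$ in the interior of $B$ is contained in a finite graph.
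\end{definition}

Every bridge surface for $K$ is a level of a sweepout filling both $B_-$ and $B_+$. The following lemma is a homological form of spanning \cite{Johnson,JT}.

\begin{lemma}\label{span}
Suppose that $h$ is a sweepout by $\Sigma$ which fills $B$, and that $\x(\Sigma)<N$. Then there exist $u\in(-1,1)$ and 1-cycles
\[
y_1,\dots,y_\gamma\subset B\cap\{h<u\},\qquad z_1,\dots,z_\gamma\subset B\cap\{h>u\}
\]
such that the matrix $\big(\lk(y_i,z_j)\big)$ is the identity.
\end{lemma}
\begin{proof}
We first arrange that every $\Sigma_u$ satisfies (G2). Take two parallel copies in $H_0$ of a curve of $\mc{D}$. They bound disjoint discs missing $K$. Shrink these discs toward points where $h$ takes different values. The two curves then have disjoint images under $h$, so each $\Sigma_u$ misses one of them.

Similarly, two parallel copies of $m_1$ in $H_1$ bound disjoint once-punctured discs. Shrinking these discs, we make the two curves small meridians of a ghost string, with disjoint images under $h$. If $h$ is not constant on the string, we use meridians about points where $h$ takes different values. If $h$ is constant, and so equal to $\pm1$, we choose the first meridian in $h^{-1}(-1,1)$ and make the second much smaller.

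Say that a subset of $H_s$ is \defn{full} if its first homology surjects onto $H_1(H_s)$, the punctures being ignored. Define
\begin{align*}
I_< &=\{u : H_s\cap\{h<u\}\text{ is full for some }s\},\\
I_> &=\{u : H_s\cap\{h>u\}\text{ is full for some }s\}.
\end{align*}
Both sets are open, since cycles are compact. By general position, $H_{1/2}$ meets $h^{-1}(\{-1,1\})$ in finitely many points. So for some small $\epsilon>0$, we have $1-\epsilon\in I_<$ and $-1+\epsilon\in I_>$.

All of the above survives a small perturbation of the product structure on $H\times[0,1]$. After such a perturbation, the functions $s|_{\Sigma_u}$ with $|u|\leq 1-\epsilon$ form a generic one-parameter family \cite{Cerf}. (This is the usual genericity of the graphic; see \cite{RS,JT}.) Each of these $\Sigma_u$ then satisfies (G1), and so is in good position.

By Proposition \ref{level}, each of these $\Sigma_u$ meets some $H_s$ transversally, in curves that bound discs in $H_s$. The complement of those discs is connected, full, and disjoint from $\Sigma_u$. Thus $I_<$ and $I_>$ cover $[-1+\epsilon,1-\epsilon]$. Since the interval is connected, there is some $u\in I_<\cap I_>$.

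Let $s$ and $s'$ be such that $H_s\cap\{h<u\}$ and $H_{s'}\cap\{h>u\}$ are full. Since $\gamma\geq 1$, two full subsets of the same level must intersect, so $s\neq s'$. As $H$ is a Heegaard surface of genus $\gamma$ for $S^3$, there are $\gamma$ classes in $H_1(H_s)$ and $\gamma$ classes in $H_1(H_{s'})$ whose linking matrix is the identity. Represent them by cycles in the two full sets.
\end{proof}

\begin{proposition}\label{genus}
Suppose that $h$ is a sweepout by $\Sigma$ and that $\x(\Sigma)<N$.
\begin{enumerate}
\item If $h$ fills $B_\pm$, then $g(\Sigma)\geq\gamma_\pm$.
\item If $h$ fills both $B_-$ and $B_+$, then $g(\Sigma)\geq n+k$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $u\in(-1,1)$, let $M_u=\{h<u\}$. By Alexander duality, $H_1(M_u;\mathbb{Q})$ has dimension $g(\Sigma)$. The cycles $y_i$ of Lemma \ref{span} are independent in this group, as we see by linking with the $z_j$. This proves (1).

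For (2), apply Lemma \ref{span} to both balls. We obtain $u,y_i,z_i$ for one ball and $u',y_i',z_i'$ for the other, with the names chosen so that $u\leq u'$. Suppose that
\[
\sum a_iy_i+\sum a_i'y_i'=0\quad\text{in }H_1(M_{u'};\mathbb{Q}).
\]
Each $z_j'$ lies outside $M_{u'}$. Also $\lk(y_i,z_j')=0$, because $S$ separates these cycles. Linking with $z_j'$ therefore gives $a_j'=0$. The inclusion $M_u\subset M_{u'}$ is a homotopy equivalence, so $\sum a_iy_i$ is already zero in $H_1(M_u;\mathbb{Q})$. Linking with $z_j$ now gives $a_j=0$. Hence $g(\Sigma)\geq\gamma_-+\gamma_+=n+k$.
\end{proof}

\section{Multiple Bridge Surfaces}\label{multiple}

We recall the parts of \cite{TT-Additive,TT-Satellite} that we need, specialized to the case where $L\subset S^3$ is a knot or is empty.

A \defn{VPC} is a connected pair $(C,T)$ built as follows. Begin with a product $\partial_-C\times I$ containing vertical arcs, together with some balls each containing at most one unknotted arc. Then attach 1-handles away from $\partial_-C=\partial_-C\times\{0\}$, each meeting $T$ either in its core or not at all. The rest of $\partial C$ is denoted $\partial_+C$. Removing from $C$ the union of $\partial_-C$ and a suitable finite graph leaves a product $\partial_+C\times[0,1)$ in which $T$ is vertical.

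A \defn{multiple bridge surface} $\mc{H}=\mc{H}^+\sqcup\mc{H}^-$ for $L$ is a closed surface cutting $(S^3,L)$ into VPCs. Each component of $\mc{H}^+$, called \defn{thick}, is the positive boundary of two VPCs. Each component of $\mc{H}^-$, called \defn{thin}, lies in the negative boundary of two VPCs. As in \cite[Section 3]{TT-Satellite}, the components carry coherent transverse orientations. The thin surfaces cut $S^3$ into regions whose dual graph is a tree, and each region contains exactly one thick surface. The \defn{net genus} and \defn{net extent} are
\[
\netg(\mc{H})=g(\mc{H}^+)-g(\mc{H}^-),\qquad \netx(\mc{H})=\x(\mc{H}^+)-\x(\mc{H}^-).
\]
There is one more thick surface than there are thin surfaces, so
\begin{equation}\label{weight}
\netx(\mc{H})=\netg(\mc{H})-1+\tfrac12\big(|\mc{H}^+\cap L|-|\mc{H}^-\cap L|\big).
\end{equation}

\begin{theorem}[{Taylor--Tomova \cite[Theorems 4.7 and 4.8, Lemma 4.13]{TT-Satellite}}]\label{TT}
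Let $L\subset S^3$ be a knot.
\begin{enumerate}
\item If $E(L)$ has a Heegaard surface of genus $G$, then $L$ has a multiple bridge surface $\mc{H}$ with $\netg(\mc{H})=G$ and $\netx(\mc{H})=G-1$, whose thin surfaces are c-incompressible and include twice-punctured spheres decomposing $L$ into prime or trivial summands.
\item If $L$ has a multiple bridge surface $\mc{H}$ with $\netg(\mc{H})\in\{0,1\}$, then $L$ has a bridge surface of genus $\netg(\mc{H})$ and extent $\netx(\mc{H})$.
\end{enumerate}
\end{theorem}

Counts of the following kind appear in \cite{TT-Additive}.

\begin{lemma}\label{count}
Every multiple bridge surface has $\netg(\mc{H})\geq 0$. If $L$ is a knot and no thin surface is an unpunctured sphere, then $0\leq\x(F)\leq\netx(\mc{H})$ for every component $F$ of $\mc{H}$.
\end{lemma}
\begin{proof}
A VPC with $\partial_-C\neq\varnothing$ satisfies $g(\partial_+C)\geq g(\partial_-C)$ and $\x(\partial_+C)\geq\x(\partial_-C)$. For the second inequality, observe that an empty ball contributes $-1$ to the difference, an empty 1-handle contributes $+1$, and the other balls and handles contribute $0$. By connectedness, there are at least as many empty handles as empty balls.

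Root the dual tree at the region containing a thick surface $R_0$. Pair every other thick surface $R$ with the first thin surface $F_R$ on the path from $R$ to $R_0$. This pairs off all the thin surfaces. Then $\netg(\mc{H})=g(R_0)+\sum\big(g(R)-g(F_R)\big)\geq 0$.

Under the additional hypotheses, every thin surface has non-negative extent. So $\x(R)\geq\x(F)\geq 0$ whenever $F$ is a thin surface adjacent to a thick surface $R$. The same pairing now gives $\netx(\mc{H})\geq\x(R_0)$, and $R_0$ was arbitrary. If there are no thin surfaces, then $\x(R_0)\geq 0$, because an unpunctured sphere is not a bridge surface for a knot.
\end{proof}

\begin{proposition}\label{net}
Suppose that $\mc{H}$ is a multiple bridge surface for $K$ with $\netx(\mc{H})<N$. Suppose also that its thin surfaces are c-incompressible and are not small spheres. Then
\[
\netg(\mc{H})\geq n+k\qquad\text{and}\qquad\netx(\mc{H})\geq n-1.
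\]
\end{proposition}
\begin{proof}
By Lemma \ref{count}, every component of $\mc{H}$ has extent less than $N$. If there are no thin surfaces, then $\mc{H}$ is a bridge surface. Its genus is at least $n+k$ by Proposition \ref{genus}(2), so its extent is at least $n+k-1$.

Otherwise, each thin surface is isotopic to $S$ by Proposition \ref{thin}. Lemma \ref{count} then gives $\netx(\mc{H})\geq\x(S)=n-1$. Since the thin surfaces are spheres, $\netg(\mc{H})=g(\mc{H}^+)$.

Let $\Theta_1$ and $\Theta_2$ be the regions corresponding to two leaves of the dual tree. Isotope $\mc{H}$ so that $\partial\Theta_1=S$. By Proposition \ref{thin}, $\partial\Theta_2$ is equal or parallel to $S$. Thus one of $\Theta_1,\Theta_2$ is isotopic to $B_-$ and the other to $B_+$.

The thick surface in $\Theta_i$ splits $\Theta_i$ into two VPCs. It is therefore a level of a sweepout which fills $\Theta_i$ and is constant outside $\Theta_i$. By Proposition \ref{genus}(1), one of these two thick surfaces has genus at least $n$ and the other has genus at least $k$.
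\end{proof}

\section{Concluding Arguments}\label{concluding}

\begin{proof}[Proof of the Main Theorem]
Let $K$ be as in Assumption \ref{standing}.

\textbf{Conclusions (1) and (2).} An $(n+k-1,b)$-position of $K$ with $0\leq b\leq\ell$ would have extent less than $N$. By Proposition \ref{genus}(2), no such position exists. Taking $b=0$ shows that $t(K)\geq n+k-1$, and Proposition \ref{upper} gives equality. This proves (1) and (2).

The tangle $\tau_+$ is $n/k'$-free for some $k'\leq k$. Morimoto's bound $t(K)\leq n+k'-1$ forces $k'=k$. Since $t(K)\geq 2$, the knot $K$ is neither trivial nor a torus knot. By Lemma \ref{atoroidal} and Thurston's theorem \cite{Thurston}, it is hyperbolic. In particular, it is prime.

\textbf{Conclusion (3).} Let $g\in\{0,1\}$. If $\br_g(J)\leq k+1$, then $t(K\# J)\leq t(K)+g$ by Proposition \ref{upper}. Conversely, suppose that $t(K\# J)\leq t(K)+g$. It suffices to show that $t(K\# J)\geq t(K)$ and that $\br_g(J)\leq k+1$.

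Put $G=t(K\# J)+1\leq n+k+g$. Let $\mc{H}$ be the multiple bridge surface for $K\# J$ given by Theorem \ref{TT}(1). Cut along all the thin surfaces that are small spheres. Cap off each resulting boundary sphere with a ball, containing an unknotted arc if the sphere is punctured. We obtain pairs $(S^3,L_0),\dots,(S^3,L_r)$ and possibly some copies of $(S^3,\varnothing)$. Here $r$ is the number of twice-punctured thin spheres. The knots $L_i$ are prime or trivial, and their sum is $K\# J$. By uniqueness of prime decomposition, we may assume that
\[
L_0=K\qquad\text{and}\qquad L_1\#\cdots\# L_r=J.
\]

Each piece inherits a multiple bridge surface. Its thin surfaces are not small spheres. They remain c-incompressible, since a c-disc can be isotoped off the capping balls. Let $g_i$ and $x_i$ be the net genus and net extent of the multiple bridge surface for $L_i$. These are non-negative by Lemma \ref{count}.

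The net genera of all the pieces, including the empty ones, sum to $G$. By Lemma \ref{count}, $\sum g_i\leq G$. By \eqref{weight}, the surfaces $\mc{H}^+$ and $\mc{H}^-$ have equally many punctures, and in cutting we discarded $2r$ punctures from $\mc{H}^-$. Applying \eqref{weight} to each $L_i$ gives $\sum(x_i-g_i+1)=r$. In summary,
\begin{equation}\label{totals}
\sum_{i=0}^r g_i\leq G\qquad\text{and}\qquad\sum_{i=0}^r x_i=\sum_{i=0}^r g_i-1\leq G-1.
\end{equation}

In particular, $x_0\leq n+k<N$. By Proposition \ref{net}, $g_0\geq n+k$ and $x_0\geq n-1$. Hence $G\geq n+k$, which says that $t(K\# J)\geq t(K)$. Subtracting from \eqref{totals}, we also get
\[
\sum_{i=1}^r g_i\leq g\qquad\text{and}\qquad\sum_{i=1}^r x_i\leq k+g.
\]

Since $g\leq 1$, Theorem \ref{TT}(2) applies to each $L_i$ with $i\geq 1$. It gives a $(g_i,b_i)$-position with $g_i+b_i-1=x_i$. If $b_i=0$, then $g_i=1$ and $L_i$ is the unknot, and we discard this summand. If no summands remain, then $J$ is the unknot and we are done. Otherwise, summing the remaining positions gives a $(g',b')$-position of $J$ with
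\[
b'\geq 1,\qquad g'\leq g,\qquad g'+b'-1\leq k+g.
\]
If $g'=g$, then $b'\leq k+1$. If $g'<g$, then $g'=0$, $g=1$, and $b'\leq k+2$. In that case $J$ has a $(1,b'-1)$-position. Either way, $\br_g(J)\leq k+1$.
\end{proof}

\section{Potential Generalizations}\label{generalizations}

Proposition \ref{upper} shows that $\br_g(J)\leq k+1$ implies $t(K\# J)\leq t(K)+g$ for every $g$. We have proved the converse only for $g\leq 1$. For larger $g$, and correspondingly larger $N$, our argument still produces multiple bridge surfaces for the summands of $J$, with total net genus at most $g$ and total net extent at most $k+g$. However, Theorem \ref{TT}(2) has no analogue in that range \cite[Section 4]{TT-Satellite}. An extension of Conclusion (3) might therefore have to be phrased in terms of multiple bridge surfaces.

In our examples one tangle always has type $n$. If the tangles instead have types $\gamma_-,\gamma_+<n$ and large distance, then the proof of Proposition \ref{genus} and Morimoto's bound give
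\[
\gamma_-+\gamma_+-1\leq t(K)\leq n+\min(\gamma_-,\gamma_+)-1.
\]
We do not know the exact value. The linking argument detects only the genus of the surfaces $H_\pm$, so closing this gap would require a way of counting the bridge strings as well.

\end{document}
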